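\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\fst}{\mathrm{first}}
\newcommand{\lst}{\mathrm{last}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\net}{\mathrm{net}}

\title{A Polynomial Time $(3/2+\eps)$-Approximation for the\\ Storage Allocation Problem with Uniform Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Storage Allocation Problem (SAP) we are given rectangles with profits and fixed horizontal positions. We must select a subset of maximum profit and slide its rectangles vertically so that they are disjoint and stay below a given capacity. The problem models requests for contiguous pieces of memory or bandwidth, and it lies between Unsplittable Flow on a Path and Two-dimensional Geometric Knapsack. For uniform capacities, the best known approximation ratio is $63/32+\eps\approx1.969$ [M\"omke and Wiese, ICALP 2020], and no better ratio was known even in quasi-polynomial time.

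We give a deterministic polynomial time $(3/2+\eps)$-approximation algorithm for uniform capacities. It needs no resource augmentation and no bound on the input numbers. We show that almost all of an optimal solution is covered twice by three structured solutions, two \emph{row solutions} and one \emph{layered solution}. For each of the two types we give an algorithm that loses only an $O(\eps)$-fraction of the optimal profit. The first algorithm uses LP dual prices to control the rounding errors of a dynamic program. The second decomposes the solution along curves with constantly many bends, whose existence rests on a theorem about long paths in planar graphs.
\end{abstract}

\section{Introduction}

Many packing problems ask for a most profitable set of requests that can share a limited resource. If each request needs some amount of the resource during a given time interval, we obtain Unsplittable Flow on a Path (UFP). Often a request also needs its share to be one contiguous piece that never moves, as with a block of memory or a frequency band. This leads to the Storage Allocation Problem (SAP).

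An instance of SAP consists of a path whose edges $e$ have capacities $u_e\in\mathbb N$, and a set $T$ of $n$ tasks. Each task $j$ has a subpath $P(j)$, a size $d_j\in\mathbb N$, and a profit $w_j\in\mathbb N$. A solution is a set $T'\subseteq T$ with a height $h(j)\ge0$ for each $j\in T'$, such that the rectangles $P(j)\times[h(j),h(j)+d_j)$ are pairwise disjoint and $h(j)+d_j\le u_e$ for all $e\in P(j)$. The goal is to maximize $w(T')=\sum_{j\in T'}w_j$. We study the classical case of \emph{uniform capacities}, in which $u_e=U$ for all $e$. It is the variant of Two-dimensional Geometric Knapsack (2DKP) in which the horizontal position of every item is prescribed.

For this case Bar-Noy et al.~\cite{BBFNS} gave a $7$-approximation, and Bar-Yehuda et al.~\cite{BBCR} a $(2+\eps)$-approximation. The factor $2$ arises from treating large and small tasks separately and keeping the better result. M\"omke and Wiese~\cite{MW20} were the first to combine the two kinds of tasks, and obtained the ratio $63/32+\eps$. We are not aware of any later improvement, although UFP has meanwhile been shown to admit a PTAS~\cite{GMW22}.

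\subsection{Our contribution}

\begin{thm}\label{thm:main}
For every constant $\eps>0$ there is a deterministic polynomial time $(3/2+\eps)$-approximation algorithm for SAP with uniform capacities.
\end{thm}

The capacity, sizes and profits may be given in binary. Previously, the ratio $3/2+\eps$ was known only under resource augmentation~\cite{MW20}.

The following picture explains the ratio. Suppose that thin tasks pass over a staircase of tasks standing on the floor, and under a staircase of tasks hanging from the ceiling. Each thin task then has a lowest and a highest possible position, like a job with a release time and a deadline. This configuration consists of three groups of tasks, and it becomes easy when any one group is removed. So one may hope for three tractable solutions that together contain every task twice. There are two obstacles. The configuration recurs at ever smaller scales in the gaps above and below \emph{huge} tasks, which fill almost the whole capacity. Moreover, each of the three solutions must be found almost without loss.

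Two of our solutions are \emph{row solutions}. At each scale they divide the capacity into constantly many rows, and each task either shares a row with other small tasks or occupies some rows alone. They are relatives of the boxable solutions of~\cite{MW20}. A small task can be put into several rows, and for this reason the polynomial time algorithm of~\cite{MW20} recovers only half of the profit of the small tasks. We recover almost all of it. We fill one spare row per scale by a linear program. The dual prices of this program bound the profit of every remaining small task by its area in a suitable measure. A dynamic program that keeps halving this measure can then round its load profiles at every step, and the total error stays small.

The third solution is a \emph{layered solution}. It has only constantly many tasks per edge and scale, but they may fit exactly, with no room for rounding. They form two stacks, one below and one above the huge tasks, and an edge can be used by $\Theta(\log U)$ of them. The algorithms of~\cite{MW15,MW20} for such tasks follow one stack at a time. We handle both stacks together, by cutting the solution along vertically monotone curves with constantly many bends.

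Theorem~\ref{thm:main} does not cover arbitrary capacities. There, one of the two staircases can be part of the capacity profile, which cannot be removed. Whether that case has a polynomial time algorithm with ratio below $2$ remains open.

\subsection{Other related work}

For arbitrary capacities, the ratio $9+\eps$ of Bar-Yehuda, Beder, and Rawitz~\cite{BBR} was improved to $2+\eps$ in~\cite{MW15}, and to $1.997+\eps$ in quasi-polynomial time for quasi-polynomially bounded capacities in~\cite{MW20}. Kar, Khan, and Wiese studied the packing of all tasks into few copies of the path~\cite{KKW22}. For 2DKP there is a $(17/9+\eps)$-approximation~\cite{GGHIKW}, and better ratios are known if items may be rotated~\cite{KKW26}. The scheduling problem in the picture above is throughput maximization; see~\cite{AGTW,CKKMOS} for recent progress on its unweighted case.

We use several ideas from earlier work. Freeing a strip at the floor or ceiling in order to align the other tasks with a grid is from~\cite{MW20}. Breaking long chains of touching tasks in order to discretize heights is from~\cite{MW15}. Rounded load profiles go back to the QPTAS for UFP~\cite{BCES}. Creating and spending slack at many scales is central to later work on UFP~\cite{GMWZ17,GMWZ18,GMW22}, which also faces the problem that a small task fits into several boxes. Our rounding step follows~\cite{CCKR}, and the dynamic program of Section~\ref{sec:layered} is modeled on the geometric dynamic program of Adamaszek and Wiese~\cite{AW}.

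\section{Overview}

Let $\eps$ be smaller than a suitable absolute constant, with $1/\eps\in\mathbb N$, and write $[k]=\{1,\dots,k\}$. We number the edges $1,\dots,m$, where we may assume $m<2n$, and denote the first and last edge of $P(j)$ by $\fst(j)$ and $\lst(j)$. We assume $1\le d_j\le U$ for all $j$, and denote the optimal profit by $\opt$.

We increase $U$ by $1/2$. This does not change the problem, because pushing all tasks of a solution down makes their heights integral. Now the \emph{gap} $U-d_j$ of every task is at least $1/2$. The lines $y=0$ and $y=U$ are the \emph{floor} and the \emph{ceiling}, and together the two \emph{sides}.

\paragraph{Levels.}
Given a parameter $a\in[1/\eps]$, define
\[
\lambda_L=U,\qquad \tau_L=\eps^{2a}U,\qquad \lambda_{k-1}=\eps^2\tau_k,\qquad \tau_{k-1}=\eps^{2/\eps-2}\lambda_{k-1},
\]
where $L=O(\log U)$ is the smallest number of levels for which $\tau_1<1/2$. We also use $\lambda_0=\eps^2\tau_1$. With $\Lambda:=\eps^{-2/\eps}$ we have $\lambda_k\le\Lambda\tau_k$ for all $k$. A task is \emph{huge of level $k$} if $k<L$ and its gap lies in $(\tau_k,\lambda_k]$. It is \emph{ordinary} if its gap exceeds $\tau_L$.

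Consider a solution that consists of huge and ordinary tasks. Its huge tasks have size more than $U/2$, so their paths are disjoint. The \emph{level of an edge} is the level of the huge task using it, or $L$ if there is none. The \emph{level of an ordinary task} is the smallest level of its edges. An ordinary task of level $k<L$ shares an edge with a huge task of level $k$. It therefore lies within distance $\lambda_k$ of one side, which we call \emph{its side}. For a huge task, the side from which it is farther away is its \emph{wide side} (the floor in case of a tie), and the other is its \emph{narrow side}.

\paragraph{Strips.}
Given a second parameter $b\in[1/\eps]$, let $\omega_k:=\eps\tau_k/16$ and $z_k:=3b\,\omega_k$. Then
\begin{equation}\label{eq:scales}
\lambda_{k-1}=16\eps\,\omega_k\qquad\text{and}\qquad 3\omega_k\le z_k\le\tau_k/4-\omega_k .
\end{equation}
The \emph{lower} and \emph{upper strip of level $k$} consist of the heights whose distance from the floor, respectively the ceiling, lies in $[z_k-\omega_k,z_k+\omega_k]$. A task \emph{contains} a strip if its vertical extent does.

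An ordinary task $j$ is \emph{enclosed} by a huge task $i$ if $P(j)\subseteq P(i)$; both then have the same level $k$. It is \emph{pinned} if in addition it contains a strip of level $k$, lies on the narrow side of $i$, and has distance less than $10\lambda_{k-1}$ from $i$.

\begin{defn}
A solution consisting of huge and ordinary tasks is \emph{layered} if every ordinary task contains a strip of its level and no task is pinned.
\end{defn}

\paragraph{Rows.}
Let $\mu:=\eps^8$ and $\gamma:=\eps/(128\Lambda)$, so that $\gamma\lambda_k\le\omega_k/8$. A third parameter $\sigma$ is one of the numbers $(\mu\gamma/4)^t$, $t\in[1/\eps]$. Let $r_k:=3\lambda_{k-1}$, and fix $s_k\in[\sigma\tau_k/2,\sigma\tau_k]$ such that $(U-2r_k)/s_k$ is an integer.

We divide the heights $[r_k,U-r_k)$ into intervals of length $s_k$. For $k=L$ these are the \emph{rows of level $k$}. For $k<L$, the intervals lying within distance $r_{k+1}$ of a side are rows of level $k$, and all others are merged into one further row, the \emph{middle row}. The middle row contains all rows of higher levels. The lowest row of each level is its \emph{spare row}, and rows that are neither spare nor middle are \emph{regular}. Each level has at most $q=O_\eps(1)$ rows.

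\begin{defn}
A \emph{row solution} assigns a level in $[L]$ to each edge and selects a set of tasks. The level of a selected task $j$ is the smallest level $k$ of its edges. If $d_j\le\mu s_k$, then $j$ is \emph{small} and is assigned to one regular row of level $k$. Otherwise $j$ is a \emph{block} and is assigned to consecutive non-spare rows of level $k$ whose total height is at least $d_j$. We require the following.
\begin{itemize}\itemsep0pt
\item A block shares none of its rows with a task that uses one of its edges.
\item On each edge, the small tasks in a row of level $k$ have total size at most $(1-\gamma/2)s_k$.
\item A block assigned to the middle row of level $k$ uses only edges of level $k$.
\end{itemize}
\end{defn}

The next three lemmas are proved in Sections~\ref{sec:structure}, \ref{sec:rows}, and~\ref{sec:layered}.

\begin{lem}[Structural lemma]\label{lem:structure}
For some choice of $a,b,\sigma$, there is a row solution or a layered solution with profit at least $(2/3-O(\eps))\opt$.
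\end{lem}

\begin{lem}\label{lem:rows}
Given $a,\sigma$, we can compute in polynomial time a solution with profit at least $(1-O(\eps))w(T')-\eps\cdot\opt$, where $T'$ is a most profitable row solution.
\end{lem}

\begin{lem}\label{lem:layered}
Given $a,b$, we can compute in polynomial time a solution with profit at least $(1-\eps)w(T')$, where $T'$ is a most profitable layered solution.
\end{lem}

Running both algorithms for all $1/\eps^3$ choices of the parameters, and rescaling $\eps$, proves Theorem~\ref{thm:main}. The proofs use two known results.

\begin{thm}[Buchsbaum et al.~\cite{BKKRT}]\label{thm:dsa}
Suppose that some tasks have size at most $D$ each and total size at most $Z\ge D$ on every edge. Then in polynomial time all of them can be packed within height $(1+O((D/Z)^{1/7}))Z$.
\end{thm}

\begin{thm}[Dvo\v{r}\'ak and Sereni~\cite{DS}]\label{thm:ds}
There is $t=O(\eps^{-3}\log(1/\eps))$ such that every planar graph has a random vertex set that contains each vertex with probability at most $\eps$ and whose removal leaves a graph of treedepth at most $t$. In particular, the remaining graph has no path with $2^t$ vertices.
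\end{thm}

\section{Structural lemma}\label{sec:structure}

We prove Lemma~\ref{lem:structure}. Fix an optimal solution. Each task is neither huge nor ordinary for at most one value of $a$. We choose $a$ so that these tasks have profit at most $\eps\cdot\opt$, and delete them. This determines the levels of all edges and remaining tasks.

Next we delete each ordinary task whose top or bottom edge lies in a strip of its level. The strips for different values of $b$ are disjoint, so a task is deleted for at most two values. For some $b$ we lose at most $2\eps\cdot\opt$. Now each ordinary task either contains or avoids each strip of its level. No ordinary task contains both strips of level $L$, since its gap would be less than $\tau_L$.

We partition the remaining tasks into five sets:
\begin{itemize}\itemsep0pt
\item $H$, the huge tasks;
\item $F$ and $G$, the tasks of level $L$ that contain the lower, respectively the upper, strip of level $L$;
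\item $M$, the ordinary tasks of level less than $L$ that contain a strip of their level and are not pinned;
\item $S$, the pinned tasks and the ordinary tasks that avoid the strips of their level.
\end{itemize}
Every remaining task belongs to exactly two of the solutions
\[
T_1=G\cup M\cup S,\qquad T_2=H\cup F\cup S,\qquad T_3=H\cup F\cup G\cup M,
\]
so one of them has profit at least $(2/3-2\eps)\opt$. The solution $T_3$ is layered. It remains to turn $T_1$ and $T_2$ into row solutions.

For $T_2$ we keep all levels. Its tasks of level $L$ avoid the upper strip of level $L$. For $T_1$, which has no huge tasks, we give all edges and tasks level $L$. These tasks avoid the lower strip of level $L$; for those that had a smaller level this holds because $\lambda_{L-1}<z_L-\omega_L$. We first use the free strips to enlarge all tasks.

\begin{lem}\label{lem:inflate}
For each level $k$, the tasks of level $k$ in $T_1$, or in $T_2$, can be given intervals of heights with the following properties.
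\begin{enumerate}\itemsep0pt
\item[(i)] Tasks that share an edge get disjoint intervals.
\item[(ii)] The interval of $j$ has length $(1+\gamma)d_j$ if $j$ is ordinary, and at least $d_j+\omega_k$ if $j$ is huge.
\item[(iii)] All intervals have distance at least $\omega_k/8$ from both sides.
\item[(iv)] If $k<L$, the interval of an ordinary task lies within distance $2\lambda_k$ of one side, and the interval of a huge task reaches to within distance $2\lambda_k$ of both sides.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi(x)$ be the length of $[0,x]\setminus[z_k-\omega_k,z_k+\omega_k]$, and let $\varphi(x):=\omega_k/4+(1+\gamma)\psi(x)$. The map $\varphi$ is non-decreasing, and it stretches every interval that avoids the strip by the factor $1+\gamma$. For $x\le\lambda_k$ we have $\varphi(x)\le\psi(x)+3\omega_k/8$.

If $k=L$, we measure distances from the side whose strip is free and apply $\varphi$. Since $\varphi(U)\le U-\omega_L$, all claims hold.

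Let $k<L$. Call a task \emph{squeezed} if, on some edge, it lies between a pinned task of level $k$ and the huge task enclosing it. Fix one such edge for each squeezed task. A squeezed task has level $k$, and it is farther from its side than the strip of level $k$. Consider the squeezed tasks of one side that use an edge $e$ and whose fixed edge is at least $e$. All of them use the smallest of these fixed edges. There they all lie between the pinned task and the huge task, so their total size is less than $10\lambda_{k-1}$. The same holds to the left of $e$ and for the other side. Hence the squeezed tasks have total size at most $40\lambda_{k-1}$ on each edge. By Theorem~\ref{thm:dsa} and~\eqref{eq:scales}, even after stretching by $1+\gamma$ they can be packed within height $O(\eps)\omega_k\le\omega_k/8$. We put them at heights in $[\omega_k/8,\omega_k/4)$.

Every other ordinary task $j$ occupies some distances $[x,x+d_j)$ from its side. We give it the distances $[\varphi(x),\varphi(x)+(1+\gamma)d_j)$. If $j$ is not pinned, this is its image under $\varphi$. If $j$ is pinned, the interval ends at $\omega_k/4+(1+\gamma)(x+d_j)$. In that case all unsqueezed ordinary tasks of its side that share an edge with it are closer to the side than $j$. So (i) holds among ordinary tasks.

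Finally, let a huge task $i$ have distance $x_1$ from its wide side and $x_2$ from its narrow side. Its interval leaves distance $\varphi(x_1)$ on the wide side and $\omega_k/4+(1+\gamma)x_2$ on the narrow side. This avoids the intervals of all tasks sharing an edge with $i$, because pinned tasks occur only on the narrow side. Since $x_1\ge\tau_k/2\ge z_k+\omega_k$, we have $\psi(x_1)=x_1-2\omega_k$. The two distances thus add up to at most $x_1+x_2-5\omega_k/4$, which gives (ii). Properties (iii) and (iv) are immediate.
\end{proof}

We delete each task $j$ of level $k$ with $\mu s_k<d_j<2s_k/\gamma$. For such a task $d_j/\tau_k\in(\mu\sigma/2,\,2\sigma/\gamma)$, and these ranges are disjoint for different $\sigma$. So for some $\sigma$ we lose at most an $\eps$-fraction of the profit.

Then we shift all intervals of level $k$ up by a common random amount in $[0,s_k)$. We have $r_k+2s_k\le\omega_k/8$, so by (iii) the intervals lie in non-spare rows. By (iv), those of ordinary tasks lie in regular rows, and those of huge tasks contain the middle row.

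A huge task, or an ordinary task with $d_j\ge2s_k/\gamma$, becomes a block. It gets the rows contained in its interval, whose total height is at least $d_j$ by (ii). The interval of a task with $d_j\le\mu s_k$ lies in a single row with probability at least $1-2\mu$. In that case we assign the task to this row, and otherwise we delete it. By (i) and (ii), the small tasks in a row have total size at most $s_k/(1+\gamma)\le(1-\gamma/2)s_k$ on each edge, and they do not conflict with blocks. We obtain a row solution that retains a $(1-O(\eps))$-fraction of the profit. This proves Lemma~\ref{lem:structure}.

\section{Computing row solutions}\label{sec:rows}

We prove Lemma~\ref{lem:rows}. A dynamic program (DP) selects the blocks and assigns the small tasks to rows fractionally. We then round this assignment. Set
\[
\eta:=\frac{\eps}{36q},\qquad \theta:=\frac{\eps\gamma\eta}{64q^2},\qquad N:=\lceil 4m/\gamma\rceil .
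\]

\subsection{Dynamic program}

For a level $k$ and an interval $I$ of edges, we fix an optimal solution $x^I$ of the linear program
\begin{equation}\label{eq:spare}
\max\sum_j w_jx_j\qquad\text{s.t.}\qquad\sum_{j:\,e\in P(j)}d_jx_j\le s_k\ \ \forall e\in I,\qquad 0\le x\le1,
\end{equation}
whose variables are the input tasks $j$ with $P(j)\subseteq I$ and $d_j\le\mu s_k$. We suppress $k$ in the notation $x^I$. This solution will fill the spare row.

A \emph{profile} on an interval $u$ gives a value $f(R,e)\in\{0,1/N,\dots,1\}$ to each non-spare row $R$ of level $k$ and each edge $e\in u$. For each $R$, it must be a step function with at most $1/\theta+5$ pieces. It describes the fraction of each row that is already reserved.

The DP has a cell $(k,I,u,f)$ for each level $k$, intervals $u\subseteq I$, and profile $f$ on $u$. If $u$ is empty, the cell has value $0$. Otherwise its value is the best of the following options.
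\begin{description}\itemsep2pt
\item[Descend.] If $k<L$ and $f$ vanishes on the middle row, take the value of $(k+1,u,u,0)$.
\item[Divide.] Choose an edge $e\in u$. The cell \emph{owns} the tasks $j$ with $e\in P(j)\subseteq u$. Choose at most $q$ distinct owned tasks of size more than $\mu s_k$ as blocks, together with their rows. Let $\chi(R,e')$ be the number of these blocks that occupy $R$ on the edge $e'$. Choose profiles on the parts of $u$ to the left and to the right of $e$. Let $f'$ agree with them there and equal $1$ on $e$. We require $f+\chi\le f'$. For the owned tasks of size at most $\mu s_k$ and the regular rows $R$, solve
\begin{align*}
\max\ \sum_jw_j\Bigl(x^I_j+\sum_Rx_{j,R}\Bigr)\quad\text{s.t.}\quad
&\sum_Rx_{j,R}\le1-x^I_j &&\forall j,\\
&\sum_{j:\,e'\in P(j)}d_jx_{j,R}\le s_k\cdot(f'-f-\chi)(R,e')&&\forall R,\ e'\in u,
\end{align*}
with $x\ge0$. Add to its optimum the profit of the blocks and the values of the two cells given by $k$, $I$, the two parts of $u$, and their profiles.
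\end{description}
The number of cells and options is polynomial. Let $V$ be the value of the cell $(1,[m],[m],0)$.

\subsection{Rounding}

Consider the choices that attain $V$. Each task is owned by at most one cell. We regard the amount $x^I_j$ of an owned task as assigned to the spare row. Count a block as load $1$ and a small task as load $d_jx_{j,R}/s_k$. By induction, the load that a cell and its descendants of the same level put on a non-spare row is at most $1-f$.

It follows that no row is overloaded and that blocks have their rows to themselves. The spare rows are not overloaded either, since the intervals $I$ of one level are disjoint. Tasks of higher levels lie in the middle row, on edges where no block uses it. So it suffices to place each block in its rows and to pack the small tasks inside their rows.

Pick a prime $\varrho\ge nq/\eps$ of polynomial size. Multiply the fractional assignment by $1-3\eps$ and round it down to multiples of $1/\varrho$. The rounding costs at most $\eps\cdot\opt$. Assign each small task to at most one row with these probabilities, $3$-wise independently. Discard a task $j$ in a row of level $k$ if the other tasks in this row that use $\fst(j)$ have total size more than $(1-2\eps)s_k$.

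Conditioned on the row of $j$, this total size has mean at most $(1-3\eps)s_k$ and variance at most $\mu s_k^2$. By Chebyshev's inequality, $j$ is discarded with probability at most $\mu/\eps^2\le\eps$. Among the remaining tasks of a row on a given edge, consider one with the largest first edge. All the others use that first edge, so their total size, including this task, is at most $(1-\eps)s_k$. By Theorem~\ref{thm:dsa}, all remaining tasks of the row fit within height $(1+O(\eps^{8/7}))(1-\eps)s_k\le s_k$.

We try all $\varrho^3$ outcomes of the standard $3$-wise independent distribution, and obtain a solution with profit at least $(1-O(\eps))V-\eps\cdot\opt$.

\subsection{Obtained profit}

Let $T'$ be a row solution. We show that $V\ge w(T')/(1+2\eps)$, which completes the proof of Lemma~\ref{lem:rows}.

A \emph{level interval} of level $k$ is a maximal interval $I$ of edges of level at least $k$. Its \emph{own edges} are those of level exactly $k$, and its \emph{children} are the level intervals of level $k+1$ inside it. Let $\pi^I_e\ge0$ and $p^I_j\ge0$ be an optimal dual solution of~\eqref{eq:spare} for $I$. Write $p^I:=\sum_jp^I_j$ and $A_I:=s_k\,\pi^I(I)$. Then $w_j\le p^I_j+d_j\pi^I(P(j))$, the optimum of~\eqref{eq:spare} is $p^I+A_I$, and $p^I_j=0$ whenever $x^I_j<1$. Hence
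\begin{equation}\label{eq:area}
(1-x^I_j)\,w_j\le d_j\,\pi^I(P(j)).
\end{equation}
Let $\net(I)$ be the sum of $w_jx^I_j$ over the tasks $j$ that use an own edge of $I$.

\begin{lem}\label{lem:telescope}
Summing over all level intervals, $\sum_IA_I\le2\sum_I\net(I)$.
\end{lem}

\begin{proof}
Let $J$ be a child of $I$. The restriction of $x^I$ to the tasks inside $J$ has load at most $s_k\le s_{k+1}/2$. By dual feasibility for $J$, its profit is at most $p^J+A_J/2$. Therefore $p^I+A_I\le\net(I)+\sum_J(p^J+A_J/2)$, where $J$ ranges over the children. Sum this over all $I$.
\end{proof}

We now describe choices for the DP in one level interval $I$ of level $k$, starting in the cell $(k,I,I,0)$. They select all blocks of $T'$ of level $k$ in $I$, collect $\net(I)$, and descend into every child. Each small task $j$ of $T'$ of level $k$ in $I$ is either \emph{kept}, which means that $x_{j,R}=1-x^I_j$ for its row $R$, or \emph{dropped}. A kept task contributes its full profit, and a dropped task loses $(1-x^I_j)w_j$. We show that the total loss is at most $\eps A_I$.

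\paragraph{The tree.}
Define $\hat\pi_e$ for an own edge $e$ as $\pi^I_e$ plus $\pi^I(J)$ for each child $J$ adjacent to $e$. Let $\hat\pi_e=0$ for the other edges. Then $\hat\pi(I)\le2\pi^I(I)$. A path that uses an own edge and meets a child also uses an own edge adjacent to that child. So by~\eqref{eq:area}, dropping $j$ loses at most its \emph{area} $d_j\hat\pi(P(j))$. The small tasks under consideration that lie inside an interval $u$ have total area at most $qs_k\hat\pi(u)$.

We build a random tree of intervals with root $I$. If $\hat\pi(u)>0$, we lay out the edges of $u$ as consecutive segments of lengths $\hat\pi_e$, choose a uniformly random point in the middle third, and divide $u$ at the edge containing this point. If $\hat\pi(u)=0$, we divide $u$ at any own edge. In both cases each part has measure at most $\frac23\hat\pi(u)$. A non-empty node without own edges is a child of $I$, and there we descend. Every task inside $I$ that uses an own edge is owned by exactly one node $v_j$.

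Call a small task $j$ \emph{early} if $\hat\pi(v_j)>\hat\pi(P(j))/\eta$. A node $u\supseteq P(j)$ of positive measure is divided inside $P(j)$ with probability at most $3\hat\pi(P(j))/\hat\pi(u)$. The measures decrease geometrically along the tree, so $j$ is early with probability at most $9\eta$. We fix a tree in which the early tasks have total area at most $9\eta qs_k\hat\pi(I)\le\eps A_I/2$, and we drop them. From now on we consider only the small tasks that are not early.

\paragraph{The profiles.}
For a node $u$, a row $R$ and an edge $e\in u$, let $g_u(R,e)$ be the sum of $d_j/s_k$ over the small tasks in $R$ that use $e$ and are owned by proper ancestors of $u$. A task owned by a proper ancestor meets $u$ in a prefix or a suffix, if at all. Let $\Delta_u$ be the sum of $d_j/s_k$ over those small tasks, in all rows, that use some but not all edges of $u$. Put
\[
t_u:=\theta\Delta_u+1/N,\qquad E_u:=\sum_{v\text{ proper ancestor of }u}t_v .
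\]

Fix a row. The function $g_u$ has total variation at most $\Delta_u$ and its zeros form an interval. At most two blocks owned by proper ancestors occupy the row on $u$. So $u$ splits into at most $1/\theta+5$ pieces, on each of which $g_u$ varies by at most $\theta\Delta_u$, is everywhere zero or everywhere positive, and the row is everywhere or nowhere occupied by these blocks. We can therefore choose a profile $f_u$ as follows. Where such a block occupies the row, $f_u=1$. Elsewhere, $f_u=0$ if $g_u=0$, and
\[
\min\{1,\,g_u+E_u\}\le f_u\le g_u+E_u+t_u\qquad\text{if }g_u>0 .
\]
The root has profile $0$. At a child of $I$ the profile vanishes on the middle row, because blocks in that row use only own edges. So descending is allowed.

Call $u$ \emph{good} if $E_u+t_u\le\gamma/2$, and \emph{bad} otherwise. At each node we select the blocks of $T'$ that it owns. We keep the small tasks that it owns if it is good, and drop them if it is bad.

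We check that these choices are allowed. Let $u'$ be one of the two parts of $u$, so that $E_{u'}=E_u+t_u$, and consider a row and an edge of $u'$.
\begin{itemize}\itemsep0pt
\item If a block owned by $u$ or an ancestor occupies the row, no small task is there, and $f_u+\chi=1=f_{u'}$.
\item Otherwise, let $\ell$ be the sum of $d_j/s_k$ over the small tasks kept at $u$ that use this row and edge. If $g_{u'}=0$, then $f_u=\ell=0$. If $g_{u'}>0$, then $f_u+\ell\le g_{u'}+E_{u'}$. Moreover $f_u+\ell\le1$. This is clear for $\ell=0$, and for $\ell>0$ it holds because $u$ is good and $g_{u'}\le1-\gamma/2$. Hence $f_u+\ell\le f_{u'}$.
\end{itemize}
On the dividing edge, the same argument gives $f_u+\chi+\ell\le1$.

\paragraph{The loss at bad nodes.}
If a small task $j$ contributes to $\Delta_u$, then $u$ is a proper descendant of $v_j$ and contains $\fst(j)$ or $\lst(j)$. These nodes lie on two paths of the tree, and their measures add up to at most $4\hat\pi(v_j)\le4\hat\pi(P(j))/\eta$. Hence
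\[
\sum_u\Delta_u\hat\pi(u)\le\frac4\eta\sum_j\frac{d_j}{s_k}\hat\pi(P(j))\le\frac{4q}{\eta}\hat\pi(I).
\]
A non-empty node has at most $m$ ancestors, including itself, and $m/N\le\gamma/4$. So for a non-empty bad node, the values $\theta\Delta_v$ of these ancestors add up to at least $\gamma/4$. The maximal bad nodes are disjoint, and therefore their total measure is at most
\[
\frac{4\theta}{\gamma}\sum_u\Delta_u\hat\pi(u)\le\frac{16q\theta}{\gamma\eta}\hat\pi(I).
\]
They contain all tasks dropped at bad nodes. These tasks thus have total area at most $\frac{32q^2\theta}{\gamma\eta}A_I=\eps A_I/2$.

Let $W\le V$ be the value of our choices over all level intervals. We have shown that $W\ge w(T')-\eps\sum_IA_I$ and $W\ge\sum_I\net(I)$. Lemma~\ref{lem:telescope} now gives $W\ge w(T')-2\eps W$, as required.

\section{Computing layered solutions}\label{sec:layered}

We prove Lemma~\ref{lem:layered}. The algorithm is a generic dynamic program. Most of the work lies in showing that it can follow a layered solution.

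\subsection{Dynamic program}

For an input task $j$, let $\rk(j)$ be the least $k\in[L]$ with $d_j\le\lambda_k$. Let $\beta_0:=0$ and $\beta_k:=2\lambda_k$ for $1\le k<L$. Let $Y_0$ consist of the heights at distance $z_k$, $z_k\pm\omega_k/2$, or $\beta_{k-1}$ from a side, for $k\in[L]$. Fix a sufficiently large constant $\kappa=O_\eps(1)$. Let $Y$ consist of the heights obtained from an element of $Y_0$ by adding or subtracting at most $\kappa$ task sizes.

A \emph{window} is a pair $(Q,X)$ of a region $Q\subseteq[m]\times[0,U)$ and a set $X\subseteq T$, each defined by a Boolean formula with at most $\kappa$ atoms. The atoms for $Q$ have the form $e\le e_0$ or $y<y_0$ with $y_0\in Y$. The atoms for $X$ have the form $\rk(j)\le k$, $\fst(j)\le e_0$, $\lst(j)\le e_0$, or $j=j_0$.

A \emph{split} of $(Q,X)$ places at most $\kappa$ tasks at heights in $Y$ and chooses two possibly empty windows $(Q',X')$ and $(Q'',X'')$. The placed rectangles, $Q'$, and $Q''$ must be pairwise disjoint subsets of $Q$. The set of placed tasks, $X'$, and $X''$ must be pairwise disjoint subsets of $X$.

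Let $V_0\equiv0$. Let $V_{t+1}(Q,X)$ be the maximum, over all splits, of the placed profit plus $V_t(Q',X')+V_t(Q'',X'')$. There are polynomially many windows and splits, and each value is attained by a feasible packing of tasks from $X$ inside $Q$. We output the packing for $V_{n+L}([m]\times[0,U),T)$.

\subsection{Short chains}

Fix a layered solution. An ordinary task of level $k$ has size in $[2\omega_k,\lambda_k]$, so its rank equals its level. Huge tasks have rank $L$ and contain both strips of level $L$. The \emph{line} of an ordinary task is the center of its strip, at height $z_k$ or $U-z_k$. The line of a huge task is $z_L$. Tasks with the same line share no edge.

\paragraph{Containers.}
Let $i$ be a huge task of level $k$ that encloses some tasks on its narrow side. We replace these tasks by one \emph{container}. Its path is the smallest interval containing their paths. Its size, rank and line are those of a largest one, and its vertical position is the position of that task moved by $10\lambda_{k-1}$ towards $i$. We place the replaced tasks at the bottom of the container.

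The container overlaps nothing. It avoids $i$ because no task is pinned. Tasks of smaller rank lie within distance $\lambda_{k-1}$ of a side, and tasks of larger rank other than $i$ do not fit on the edges of $i$. A task with the same line that is not enclosed by $i$ can meet $P(i)$ only in a prefix or a suffix. It shares no edge with the replaced tasks, so it misses the path of the container.

An \emph{object} is a container or a task outside the containers. By~\eqref{eq:scales}, an object of rank $k$ contains all heights within $3\omega_k/4$ of its line. On each edge the objects are ordered like their lines. In particular, \emph{on each edge the objects of rank more than $k$ are consecutive}, and all others lie below them on the floor side or above them on the ceiling side.

\paragraph{Barriers.}
Join two objects if they are consecutive on some edge. This graph is planar: draw each object as a horizontal segment on its line, and each adjacency as a vertical segment. We apply Theorem~\ref{thm:ds} to the subgraph induced by the objects that are not huge. We obtain a set of such objects that holds at most an $\eps$-fraction of the profit. We delete them, and replace each by a \emph{barrier}, the horizontal segment on its line over its path. A barrier keeps the rank of its object and its place in the order on each edge. The other objects, and the tasks in them, \emph{survive}.

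A \emph{chain} is a sequence of surviving objects in which each is directly above its predecessor on some edge, with no barrier in between. A chain contains at most one huge task. Hence it has at most $K:=2^{t+1}=O_\eps(1)$ objects, with $t$ as in Theorem~\ref{thm:ds}.

For $k<L$, consider chains of objects of rank more than $k$. Let $A_k$ be the set of last objects of those chains whose first object has, on one of its edges, no object or barrier of rank more than $k$ below it. Define $B_k$ symmetrically with respect to the ceiling. The next lemma says that the objects outside $A_k\cap B_k$ can be kept away from all objects of rank at most $k$.

\begin{lem}\label{lem:heights}
The surviving objects can be moved vertically, preserving feasibility and the order on each edge, so that their top and bottom edges lie in $Y$ and the following holds.
\begin{enumerate}\itemsep0pt
\item[(P1)] An object of rank $k$ contains all heights within $\omega_k/2$ of its line.
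\item[(P2)] An object of rank $k<L$ lies within distance $\beta_k$ of its side.
\item[(P3)] A container of rank $k$ has distance at least $\beta_{k-1}$ from both sides.
\item[(P4)] For $k<L$, an object of rank more than $k$ that is not in $A_k\cap B_k$ has distance at least $\beta_k$ from both sides.
\end{enumerate}
\end{lem}

\begin{proof}
For $k<L$, let $\delta_k(j)$ be $4\lambda_k$ if $j\in A_k\setminus B_k$, be $-4\lambda_k$ if $j\in B_k\setminus A_k$, and be $0$ otherwise, in particular for barriers. We move each object $j$ up by $\sum_k\delta_k(j)$. The terms with $k<\ell$ have total absolute value at most $5\lambda_{\ell-1}$. An object of rank $\ell$ has no other terms, so (P1), (P2) and (P3) hold.

Let $i$ be directly below $j$ on some edge, where each is a surviving object or a barrier. We claim that $\delta_k(i)\le\delta_k(j)$ unless one of them is a barrier of rank more than $k$.
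\begin{itemize}\itemsep0pt
\item If both have rank more than $k$, then $i\in A_k$ implies $j\in A_k$, and $j\in B_k$ implies $i\in B_k$.
\item If only $j$ has rank more than $k$, then $j\in A_k$, so $\delta_k(j)\ge0=\delta_k(i)$. The opposite case is symmetric.
\item If neither has, both values are $0$.
\end{itemize}
For a barrier of rank $\ell$, the excepted terms are those with $k<\ell$. They change the distance by at most $5\lambda_{\ell-1}$, whereas the barrier had distance at least $3\omega_\ell/4$ from its neighbors. If the lowest object on an edge has rank more than $k$ and no barrier is below it, it belongs to $A_k$. So it does not move down, and symmetrically at the ceiling. Thus feasibility and the order are preserved.

By symmetry it suffices to prove (P4) for the floor. If $j\notin A_k$, there is a barrier of rank more than $k$ below $j$, so $j$ stays above the height $z_{k+1}\ge\beta_k$. Now let $j\in A_k\setminus B_k$. Then $\delta_k(j)=4\lambda_k$, and the earlier terms add up to at least $-\lambda_k$. For $k<k'<\rk(j)$, the part of the chain for $j$ that has rank more than $k'$ shows that $j\in A_{k'}$. So all later terms are non-negative, and $j$ moves up by at least $3\lambda_k$.

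Conditions (P1)--(P4) bound the top and bottom edges of single objects by elements of $Y_0$. We lower all objects as far as these bounds and the order allow. Then each object either has its top or bottom edge at a height in $Y_0$, or rests on a surviving object directly below it. Following these supports gives a chain. So each top and bottom edge is an element of $Y_0$ plus or minus at most $K+1$ task sizes.
\end{proof}

We use these positions from now on. The tasks in a container remain at its bottom.

\subsection{Cuts}

A \emph{cut} is a function $c$ from heights to edges that is constant between consecutive lines. It may jump at a line only if its values below and above both lie in the path of one surviving object with that line. Thus a cut is a vertically monotone curve that moves sideways only inside objects. A \emph{$k$-cut} is a cut that meets no barrier of rank more than $k$. We allow the constant cuts $0$ and $m+1$.

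\begin{lem}\label{lem:cuts}
Cuts have the following properties.
\begin{enumerate}\itemsep0pt
\item[(a)] A cut either runs through a surviving object over its whole height, or passes it entirely on one side.
\item[(b)] A $k$-cut meets at most $K+2$ surviving objects of rank at least $k$. It has at most $K+2$ jumps at heights in $[\beta_{k-1},U-\beta_{k-1})$.
\item[(c)] The pointwise minimum and maximum of two $k$-cuts are $k$-cuts.
\item[(d)] Each object in $A_k\cap B_k$ is met by a $k$-cut. Each surviving task of rank $k$ has an edge $e$ such that the constant function $e$ is a $k$-cut.
\item[(e)] Let $i$ be a huge task of level $\ell$. At the heights strictly between $z_\ell$ and $U-z_\ell$, a cut either stays in $P(i)$ and meets $i$, or stays on one side of $P(i)$. A cut meets at most one huge task.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A jump that enters, leaves or passes over an object lies inside another object, and by (P1) the two would overlap.

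(b) Consider two consecutive objects of rank more than $k$ on the cut. All lines between theirs have rank more than $k$, so the cut is constant between their lines. On that edge, any object or barrier between the two would have rank more than $k$ and would be met by the cut. So the objects of rank more than $k$ on the cut form a chain. There are only two lines of rank $k$, and lines of smaller rank lie within distance $\beta_{k-1}$ of a side.

(c) For each line, the paths of the surviving objects with that line, together with the remaining single edges, partition the edges into intervals. The condition on a cut is that its values below and above the line lie in the same interval. Minimum and maximum preserve this condition, and they preserve the avoidance of barriers.

(d) For the first claim, concatenate the two chains that witness membership in $A_k$ and $B_k$. Start on the edge given by the definition of $A_k$, jump inside each object to the edge on which the next one is directly above it, and finish on the edge given by the definition of $B_k$. For the second claim, take an edge of level $k$ of the task if $k<L$. The only object of rank more than $k$ on it is a huge task, and huge tasks survive. For $k=L$ any edge will do.

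(e) Objects with a line in this range have size more than $\lambda_\ell$, so none of them other than $i$ shares an edge with $i$. The last claim holds because all huge tasks have the same line.
\end{proof}

For each rank $\ell$ we define two \emph{reference heights}, $z_\ell+\omega_\ell/4$ on the floor side and $U-z_\ell-\omega_\ell/4$ on the ceiling side. A surviving task $j$ of rank $\ell$ outside the containers gets the reference height $y_j$ next to its line. A container of rank $\ell$, and all tasks in it, get the reference height on the \emph{opposite} side. In this way all tasks enclosed by a huge task use its wide side.

We say that $j$ is \emph{on} $c$ if $c(y_j)\in P(j)$, \emph{left of} $c$ if $\lst(j)<c(y_j)$, and \emph{right of} $c$ if $\fst(j)>c(y_j)$. Outside the containers this agrees with the geometry, by Lemma~\ref{lem:cuts}(a). A task in a container can be on $c$ only if $c$ meets the enclosing huge task, by part (e). So at most $K+3$ tasks of rank at least $k$ are on a $k$-cut.

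Since a cut is not vertical, an input task may fit on both of its sides. The DP must not select it twice, so we have to divide the input tasks as well.

\begin{lem}\label{lem:sides}
There are relations $j\prec c$ and $j\succ c$ between input tasks and cuts with the following properties.
\begin{enumerate}\itemsep0pt
\item[(a)] They exclude each other. If $c\le c'$, then $j\prec c$ implies $j\prec c'$, and $j\succ c'$ implies $j\succ c$.
\item[(b)] A surviving task left of $c$ satisfies $j\prec c$, and one right of $c$ satisfies $j\succ c$.
\item[(c)] For a $k$-cut $c$, the tasks of rank at least $k$ with $j\prec c$ are defined by a formula with $O(K)$ atoms, and so are those with $j\succ c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j$ have rank $\ell$. Let $\underline c_\ell\le\overline c_\ell$ be the values of $c$ at the two reference heights of rank $\ell$, in sorted order. We use two rules.
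\begin{itemize}\itemsep0pt
\item Suppose that $P(j)\subseteq P(i)$ for a huge task $i$ of level $\ell$ in the solution. Let $y$ be the reference height of rank $\ell$ on the wide side of $i$. Put $j\prec c$ if $\lst(j)<c(y)$, and $j\succ c$ if $\fst(j)>c(y)$.
\item Otherwise, put $j\prec c$ if $\fst(j)<\underline c_\ell$ and $\lst(j)<\overline c_\ell$. Put $j\succ c$ if $\fst(j)>\underline c_\ell$ and $\lst(j)>\overline c_\ell$.
\end{itemize}
Which rule applies to $j$ does not depend on $c$, so (a) is immediate.

Under the first rule, (b) holds because $y=y_j$. Under the second rule, $c(y_j)$ is one of $\underline c_\ell$ and $\overline c_\ell$. So (b) can fail only if $\underline c_\ell<\overline c_\ell$ and $P(j)\subseteq[\underline c_\ell,\overline c_\ell]$. Then $\ell<L$, since there is no line between the two reference heights of rank $L$. Hence $j$ shares an edge with a huge task $i$ of level $\ell$, and $P(i)$ meets $[\underline c_\ell,\overline c_\ell]$. By Lemma~\ref{lem:cuts}(e), both $\underline c_\ell$ and $\overline c_\ell$ lie in $P(i)$. But then $P(j)\subseteq P(i)$, and the first rule applies to $j$, a contradiction.

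For (c), the values $\underline c_\ell,\overline c_\ell$ change only $O(K)$ times as $\ell$ ranges from $k$ to $L$. If $c$ does not meet $i$, both values lie on one side of $P(i)$, and the two rules give the same answer for the tasks inside $P(i)$. So the first rule has to be written down for at most one huge task.
\end{proof}

\subsection{Recursive decomposition}

Consider a triple $(k,c_1,c_2)$, where $k\in[L]$ and $c_1\le c_2$ are $k$-cuts. Its \emph{content} is the set of surviving tasks that are right of $c_1$ and left of $c_2$. The triple is \emph{valid} if each task of its content has rank at least $k$ and distance at least $\beta_{k-1}$ from both sides.

We associate a window with the triple. For a point $(e,y)$ in a surviving container, let $y^*$ be the reference height of the container. For all other points let $y^*=y$. Define
\begin{align*}
Q&:=\{(e,y):\ \beta_{k-1}\le y<U-\beta_{k-1},\ \ c_1(y^*)<e<c_2(y^*)\},\\
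X&:=\{j\in T:\ \rk(j)\ge k,\ \ j\succ c_1,\ \ j\prec c_2\}.
\end{align*}
Then remove from $X$ the surviving tasks that are on $c_1$ or $c_2$, and remove their rectangles from $Q$.

This pair is a window if $\kappa$ is a large enough multiple of $K$. For $X$ this follows from Lemma~\ref{lem:sides}(c). For $Q$, objects of rank less than $k$ are irrelevant by (P2). Each of the two cuts contributes $O(K)$ jumps and tasks. If neither cut meets the huge task of a container, replacing $y^*$ by $y$ in that container changes nothing, by parts (a) and (e) of Lemma~\ref{lem:cuts}. So at most two containers appear in the formula.

If the triple is valid, the tasks of its content belong to $X$ and their rectangles lie in $Q$. This follows from Lemmas~\ref{lem:cuts}(a) and~\ref{lem:sides}(b). We show that the DP can place all of them. There are two cases for a valid triple with non-empty content.

\paragraph{Some task $j$ of the content is on a $k$-cut $c$.}
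Replace $c$ by $\max\{c_1,\min\{c,c_2\}\}$. By Lemma~\ref{lem:cuts}(c) this is a $k$-cut, and $j$ is still on it. We place the tasks of the content that are on $c$, of which there are at most $K+3$. The rest of the content is divided between the valid triples $(k,c_1,c)$ and $(k,c,c_2)$.

The two new windows have disjoint regions and disjoint task sets, and both exclude the placed tasks. They are contained in $(Q,X)$. This follows from $c_1\le c\le c_2$ and Lemma~\ref{lem:sides}(a), once we check the removed tasks. A surviving task on $c_2$ is either on $c$ or right of $c$. In both cases the window of $(k,c_1,c)$ contains neither this task nor any point of its rectangle. The argument for $c_1$ is symmetric. So we have a split.

\paragraph{No task of the content is on a $k$-cut.}
By Lemma~\ref{lem:cuts}(d), all tasks of the content have rank more than $k$, so $k<L$. Those outside the containers are not in $A_k\cap B_k$, and by (P4) they have distance at least $\beta_k$ from both sides. For those in containers the same follows from (P3). Every $k$-cut is a $(k+1)$-cut. Hence $(k+1,c_1,c_2)$ is a valid triple with the same content, and its window is contained in $(Q,X)$. We split into this window and the empty window.

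\medskip
The triple $(1,0,m+1)$ is valid, its window is $([m]\times[0,U),T)$, and its content consists of all surviving tasks. Each step places a task or increases $k$, so the recursion has depth at most $n+L$. The DP therefore obtains at least the profit of the surviving tasks, which is a $(1-\eps)$-fraction of the profit of the layered solution. This completes the proof of Lemma~\ref{lem:layered}, and hence of Theorem~\ref{thm:main}.

\end{document}
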